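# Extremal processes and super-individuals in continuous-state branching processes: a proof by the zero-one law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foucart and Ma proved that a flow of continuous-state branching processes, suitably renormalized, converges to an extremal process in the non-explosive case with infinite mean and in the persistent (sub)critical case with infinite variation. They also described the jumps of the limit in terms of super-individuals. We give a short proof of their theorem which treats all cases at once. Kolmogorov's zero-one law shows that finitely many families can be removed so that the rest of the population has an arbitrarily small growth rate. This determines the growth rates of all bounded sets of ancestors simultaneously.

## 1. Introduction and main result

A flow of continuous-state branching processes (CSBPs) $(X_t(x),\,t\ge0,\,x\ge0)$ describes a population whose ancestors are the points of the half-line; see Bertoin and Le Gall [2]. The ancestors in $[0,x]$ have a progeny of size $X_t(x)$ at time $t$, to which $x$ itself contributes $\Delta X_t(x)=X_t(x)-X_t(x-)$. For some branching mechanisms $\Psi$, different families evolve on different scales. The classical example is $\Psi(u)=u\log u$, for which Neveu [9] showed that $e^{-t}\log X_t(x)$ has a random limit. In such a population one family may outweigh all those to its left. The following notions are due to Bertoin, Fontbona and Martínez [1] and to Foucart and Ma [4], respectively.

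**Definition 1.** The sets of *prolific individuals* and of *super-individuals* are
$$\mathcal P:=\Big\{x>0:\ \lim_{t\to\infty}\Delta X_t(x)=\infty\Big\},\qquad \mathcal S:=\Big\{x>0:\ \lim_{t\to\infty}\frac{\Delta X_t(x)}{X_t(x-)}=\infty\Big\}.$$

Put $\rho:=\sup\{u\ge0:\Psi(u)\le0\}\in[0,\infty]$. Our aim is a simple proof of the main theorem of [4].

**Theorem 1** (Foucart and Ma). *Let $(X_t(x))$ be the flow of CSBPs$(\Psi)$ given by the Poisson construction (3).*

*i) Suppose that $\Psi'(0+)=-\infty$ and $\int_0\frac{du}{\Psi(u)}=-\infty$. Choose $\lambda_0\in(0,\rho)$ and let $G(y):=\exp\big(-\int_y^{\lambda_0}\frac{du}{\Psi(u)}\big)$ on $(0,\rho)$. Almost surely, for every $x\ge0$,*
$$e^{-t}G\Big(\frac1{X_t(x)}\wedge\rho\Big)\underset{t\to\infty}{\longrightarrow}Z(x)=\sup_{x_i\le x}Z_i,$$
*and $\mathcal S\cap\mathcal P=\{x>0:\Delta Z(x)>0\}$.*

*ii) Suppose that $\Psi'(0+)\ge0$, $\lim_{u\to\infty}\Psi(u)/u=\infty$ and $\int^\infty\frac{du}{\Psi(u)}=\infty$. Choose $\lambda_0>0$ and let $G(y):=\exp\big(-\int_{\lambda_0}^y\frac{du}{\Psi(u)}\big)$ on $(0,\infty)$. Almost surely, for every $x\ge0$,*
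$$e^{t}G\Big(\frac1{X_t(x)}\Big)\underset{t\to\infty}{\longrightarrow}Z(x)=\sup_{x_i\le x}Z_i,$$
*and $\mathcal S=\{x>0:\Delta Z(x)>0\}$.*

*In both cases $Z_i$ is the limit of the same expression with $\Delta X_t(x_i)$ in place of $X_t(x)$. The restriction $\mathcal M$ of $\sum_i\delta_{(x_i,Z_i)}$ to $\mathbb R_+\times(0,\infty)$ is a Poisson point process with intensity $dx\otimes\mu(dz)$, where $\mu((z,\infty))=G^{-1}(z)$.*

The only earlier proof we know is that of [4], whose statements we number as in the arXiv version. It first obtains the limit for a fixed $x$. It then finds the limits of the individual families and computes $\mu$, separately in infinite and in finite variation (Lemmas 7 and 8). The left limits $X_t(x_i-)$ require two couplings with an independent flow (Lemmas 11 and 12). Finally, the argument is transposed to case ii).

We keep the first step and replace the others by one observation. Remove from the progeny of $[0,n]$ larger and larger finite collections of families. The upper growth rate of the remainder decreases to a tail random variable, hence to a constant. This constant is zero, because the rate of the whole progeny is arbitrarily small with positive probability. Every question is thereby reduced to finite sums, and the upper rate of a finite sum is the largest upper rate of its terms. We obtain the rate of every bounded Borel set of ancestors (Theorem 2), and Theorem 1 follows by taking the sets $[0,x]$, $[0,x)$ and $\{x\}$. No coupling is needed, and neither the form nor the Markov property of the cluster measure is used.

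Several ingredients are borrowed. The proof of Proposition 1 condenses Grey's martingale argument [6, 7], which was adapted to this setting in [4]. Lemma 2 is a deterministic counterpart of Lemma 6 of [4] and of the slow variation argument in its Lemma 13. The identification of $\{Z(x)=0\}$ with extinction is also found there. The tail argument is classical for infinitely divisible laws, where it yields zero-one laws for linear subspaces; see Janssen [8] and Rosiński [10]. Foucart, Ma and Yuan [5] used Kolmogorov's law for another purpose, to exclude linear almost-sure renormalizations of processes with large immigration.

Section 2 lists the background facts that we use and sets up a deterministic calculus of growth rates. Section 3 contains the probabilistic argument and the proof of Theorem 1.

## 2. Preliminaries

**Notation.** We set $\sup\emptyset=0$ and $c/0=\infty$ for $c>0$. The Lebesgue measure of $B$ is $|B|$. From now on $\Psi$ satisfies the assumptions of i) or of ii), and
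$$(\varepsilon,r):=(1,\rho)\ \text{ in case i)},\qquad(\varepsilon,r):=(-1,\infty)\ \text{ in case ii)}.$$

### 2.1. Continuous-state branching processes

A branching mechanism is a convex function
$$\Psi(u)=\frac{\sigma^2}2u^2+\gamma u+\int_0^\infty\big(e^{-uy}-1+uy1_{\{y\le1\}}\big)\pi(dy),\qquad\int_0^\infty(1\wedge y^2)\,\pi(dy)<\infty.$$
A CSBP$(\Psi)$ is a non-negative càdlàg Markov process such that, in its natural filtration,
$$\mathbb E\big[e^{-\lambda X_{t+s}}\mid\mathcal F_t\big]=e^{-X_tv_s(\lambda)},\qquad\partial_sv_s(\lambda)=-\Psi(v_s(\lambda)),\quad v_0(\lambda)=\lambda>0.\tag{1}$$
We use two classical facts from Grey [6]. If $\int_0du/|\Psi(u)|=\infty$, the process is almost surely finite at all times. Moreover, if $X_0=x>0$,
$$\mathbb P(X_t\to0)=e^{-\rho x}.\tag{2}$$

On $(0,r)$ we have $|\Psi|=-\varepsilon\Psi>0$, and $\int du/|\Psi(u)|$ diverges at both ends of this interval. At one end this is assumed. At the other it follows from convexity, which gives the following bounds:

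- $|\Psi(u)|=O(\rho-u)$ near $\rho$, in case i) with $\rho<\infty$;
- $|\Psi(u)|=O(u)$ near $\infty$, in case i) with $\rho=\infty$;
- $|\Psi(u)|=O(u)$ near $0$, in case ii).

In particular there is no explosion, and $v_s$ maps $(0,r)$ into itself.

### 2.2. Continuous population model

Let $\mathcal D$ be the space of càdlàg paths from $(0,\infty)$ to $[0,\infty)$. The flow studied in [4] was constructed by Duquesne and Labbé [3]. It is given by $X_0(x)=x$ and
$$X_t(x)=d_tx+\sum_{x_i\le x}Y^i_t,\qquad t>0,\tag{3}$$
where $\mathcal N=\sum_i\delta_{(x_i,Y^i)}$ is a Poisson point process on $\mathbb R_+\times\mathcal D$ with intensity $dx\otimes Q$.

In infinite variation, $d_t=0$ and $Q$ is the cluster measure. In finite variation, $d_t=e^{-\mathbf dt}$ with $\mathbf d=\lim_{u\to\infty}\Psi(u)/u$, and $Q$ is the image of $e^{-\mathbf ds}ds\otimes\int\pi(dy)\mathbb P_y(dw)$ under $(s,w)\mapsto(1_{\{t\ge s\}}w_{t-s})_{t>0}$. Here $\mathbb P_y$ is the law of the CSBP$(\Psi)$ started from $y$.

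Besides the form (3), we only need the defining property that
$$(X_t(q)-X_t(p))_{t\ge0}\ \text{ is a CSBP}(\Psi)\text{ started from }q-p,\qquad 0\le p<q.\tag{4}$$

We may assume that $Q$ does not charge the null path. The sets $\{f:f_s>\eta\}$, with $s,\eta>0$ rational, cover all other paths, and they have finite $Q$-measure since $X_s(1)<\infty$. We can therefore fix measurable sets $E_1\subset E_2\subset\cdots$ of finite $Q$-measure whose union carries $Q$. Almost surely, the $x_i$ are positive and distinct, and each set $[0,n]\times E_m$ contains finitely many atoms of $\mathcal N$.

For a bounded Borel set $B\subset\mathbb R_+$, let $X(B)$ be the path
$$X_t(B):=d_t|B|+\sum_{x_i\in B}Y_t^i .$$
The sets $[0,x]$, $[0,x)$ and $\{x\}$ give $X_t(x)$, $X_t(x-)$ and $\Delta X_t(x)$ respectively.

### 2.3. Growth rates

In both cases $G(y)=\exp\big(-\int_{\lambda_0}^ydu/|\Psi(u)|\big)$. By Section 2.1, $G$ extends to a decreasing homeomorphism from $[0,r]$ onto $[0,\infty]$. The differential equation in (1) gives
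$$G(v_s(\lambda))=e^{-\varepsilon s}G(\lambda),\qquad\lambda\in(0,r).\tag{5}$$
For $y\in[0,\infty)$ and $z\in(0,\infty)$, define
$$H_t(y):=e^{-\varepsilon t}G\Big(\frac1y\wedge r\Big),\qquad a_t(z):=G^{-1}(e^{\varepsilon t}z)\in(0,r).$$
The function $H_t(y)$ is continuous in $(t,y)$ and non-decreasing in $y$, and
$$H_t(y)\le z\iff a_t(z)\,y\le1.\tag{6}$$
The *upper* and *lower rates* of a function $f:(0,\infty)\to[0,\infty)$ are
$$\overline R(f):=\limsup_{t\to\infty}H_t(f_t),\qquad\underline R(f):=\liminf_{t\to\infty}H_t(f_t).$$
Both are non-decreasing in $f$. When they agree, we say that the rate $R(f)$ exists. For right-continuous $f$ they can be computed along rational times, so they are measurable on $\mathcal D$.

**Lemma 1.** *If $0<z<z'$, then $a_t(z)/a_t(z')\to\infty$ as $t\to\infty$.*

*Proof.* Let $K_t=[a_t(z'),a_t(z)]$. By the definition of $G$,
$$\log\frac{z'}z=\int_{K_t}\frac{du}{|\Psi(u)|}\le\Big(\sup_{u\in K_t}\frac u{|\Psi(u)|}\Big)\log\frac{a_t(z)}{a_t(z')}.$$
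Both ends of $K_t$ tend to $0$ in case i) and to $\infty$ in case ii). The supremum thus tends to $0$, because $\Psi'(0+)=-\infty$ in the first case and $\Psi(u)/u\to\infty$ in the second. ∎

**Lemma 2.** *For any functions $f,g:(0,\infty)\to[0,\infty)$:*

*a) $\overline R(f+g)=\overline R(f)\vee\overline R(g)$;*

*b) $\underline R(f+g)\le\underline R(f)\vee\overline R(g)$;*

*c) if $\overline R(g)<\underline R(f)$, then $f_t/g_t\to\infty$.*

*Proof.* Let $c\ge1$ and $0<z<z'$. By (6) and Lemma 1, for $t$ large enough and every $y$, the inequality $H_t(y)\le z$ implies $H_t(cy)\le z'$. Hence multiplication by $c$ changes neither rate.

Since $f\vee g\le f+g\le2(f\vee g)$, the functions $f+g$ and $f\vee g$ have the same rates. Now a) and b) follow from $H_t(f_t\vee g_t)=H_t(f_t)\vee H_t(g_t)$.

In c), for every $c\ge1$ we have $\overline R(cg)<\underline R(f)$. So for large $t$ we have $H_t(cg_t)<H_t(f_t)$, and therefore $cg_t<f_t$. ∎

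## 3. Supercritical and subcritical processes

### 3.1. The rate of one CSBP

**Proposition 1.** *If $X$ is a CSBP$(\Psi)$ started from $x>0$, then $R(X)$ exists almost surely and*
$$\mathbb P(R(X)\le z)=e^{-xG^{-1}(z)},\qquad z\in(0,\infty).$$

*Proof.* By (5), $v_s(a_{t+s}(z))=a_t(z)$. By (1), $e^{-a_t(z)X_t}$ is then a bounded càdlàg martingale. It converges almost surely to some $M(z)\in[0,1]$ with mean $e^{-xG^{-1}(z)}$.

If $\underline R(X)<z'<z$, then (6) and Lemma 1 give $a_t(z)X_t\le a_t(z)/a_t(z')\to0$ along a sequence of times tending to infinity, so $M(z)=1$. If $\overline R(X)>z''>z$, then $a_t(z)X_t>a_t(z)/a_t(z'')\to\infty$ along such a sequence, so $M(z)=0$. Thus
$$1_{\{\underline R(X)<z\}}\le M(z)\le1_{\{\overline R(X)\le z\}}\quad\text{a.s.}$$
Almost surely, then, no rational lies strictly between the two rates, and $R(X)$ exists. Taking expectations,
$$\mathbb P(R(X)<z)\le e^{-xG^{-1}(z)}\le\mathbb P(R(X)\le z)\qquad\text{for all }z>0.$$
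The continuity of $G^{-1}$ finishes the proof. ∎

### 3.2. The rates of all subpopulations

For integers $n,m\ge1$, let
$$T^{n,m}_t:=d_tn+\sum_{x_i\le n,\ Y^i\notin E_m}Y^i_t.$$
This is the progeny of $[0,n]$ with finitely many families removed. The next lemma is the key step.

**Lemma 3.** *Almost surely, for every $n$, $\overline R(T^{n,m})$ decreases to $0$ as $m\to\infty$.*

*Proof.* Fix $n$. The restrictions $\mathcal N_k$ of $\mathcal N$ to the disjoint sets $\mathbb R_+\times(E_{k+1}\setminus E_k)$, $k\ge1$, are independent. Almost surely, $T^{n,m}$ is càdlàg, being $X([0,n])$ minus finitely many càdlàg paths. Its upper rate can thus be computed along rational times, which makes it a measurable function of $(\mathcal N_k)_{k\ge m}$.

These rates are non-increasing in $m$, and their limit is measurable with respect to the tail $\sigma$-field of $(\mathcal N_k)$. By Kolmogorov's zero-one law, it is almost surely equal to a constant $c\in[0,\infty]$.

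Since $T^{n,m}\le X([0,n])$, we have $c\le R(X([0,n]))$ almost surely. By Proposition 1, for every $z>0$ the right side is at most $z$ with positive probability. Hence $c=0$. ∎

Define
$$Z_i:=\overline R(Y^i),\qquad Z(B):=\sup_{x_i\in B}Z_i.$$

**Theorem 2.** *Almost surely, for every bounded Borel set $B\subset\mathbb R_+$, the rate $R(X(B))$ exists and equals $Z(B)$.*

*Proof.* By (4) and Proposition 1, almost surely $R(X((p,q]))$ exists for all rationals $0\le p<q$. Fix a realization for which this holds, together with Lemma 3 and the almost-sure properties of Section 2.2. The rest is deterministic.

*Upper bound.* If $B\subset[0,n]$, then
$$X(B)\le T^{n,m}+\sum_{x_i\in B,\ Y^i\in E_m}Y^i.$$
The sum has finitely many terms, so Lemma 2 a) gives $\overline R(X(B))\le\overline R(T^{n,m})\vee Z(B)$. Letting $m\to\infty$ yields $\overline R(X(B))\le Z(B)$.

*Lower bound.* Since $X(B)\ge Y^i$ whenever $x_i\in B$, it suffices to show that $\underline R(Y^i)\ge Z_i$ for each $i$ with $Z_i>0$. Choose $n>x_i$, and then $m$ such that $\overline R(T^{n,m})<Z_i$. As $[0,n]\times E_m$ contains finitely many atoms, there is an interval $J=(p,q]\subset[0,n]$ with rational ends which contains $x_i$ but no other $x_j$ with $Y^j\in E_m$. Then
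$$Y^i\le X(J)\le Y^i+T^{n,m}.$$
The rate of $X(J)$ exists, so Lemma 2 b) gives
$$Z_i\le\overline R(X(J))=\underline R(X(J))\le\underline R(Y^i)\vee\overline R(T^{n,m}).$$
Since $\overline R(T^{n,m})<Z_i$, this forces $\underline R(Y^i)\ge Z_i$. ∎

### 3.3. Proof of Theorem 1

**Convergence.** Theorem 2 with $B=[0,x]$ shows that, almost surely,
$$H_t(X_t(x))\to Z(x):=Z([0,x])\qquad\text{for all }x\ge0.$$
With $B=\{x_i\}$ it shows that $H_t(\Delta X_t(x_i))\to Z_i$ for all $i$. These are the limits asserted in i) and ii).

**The point process.** By the mapping theorem, $\sum_{i:Z_i>0}\delta_{(x_i,Z_i)}$ is Poisson with intensity $dx\otimes\mu$, where $\mu$ is the image of $Q$ under $\overline R$, restricted to $(0,\infty]$. For $z\in(0,\infty)$, the probability that it has no atom in $[0,1]\times(z,\infty]$ is
$$e^{-\mu((z,\infty])}=\mathbb P(Z(1)\le z)=e^{-G^{-1}(z)},$$
by Theorem 2 and Proposition 1. Hence $\mu((z,\infty])=G^{-1}(z)$. In particular $\mu(\{\infty\})=0$, and $\mu$ is a diffuse measure of total mass $r$.

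It follows that, almost surely, each set $[0,n]\times(1/n,\infty)$ contains finitely many atoms of $\mathcal M$, and that their marks are distinct. So for bounded $B$, the supremum $Z(B)$ is attained at exactly one point whenever it is positive.

**Super-individuals.** By Theorem 2, the paths $\Delta X_t(x)$ and $X_t(x-)$ have rates $Z(\{x\})$ and $Z([0,x))=Z(x-)$. The larger of the two is $Z(x)$. If $Z(x)>0$, they differ by the preceding paragraph, and Lemma 2 c) leaves two possibilities:

- $Z(\{x\})>Z(x-)$, so that $\Delta Z(x)>0$ and $\Delta X_t(x)/X_t(x-)\to\infty$;
- $Z(\{x\})<Z(x-)$, so that $\Delta Z(x)=0$ and $\Delta X_t(x)/X_t(x-)\to0$.

Therefore, almost surely,
$$\mathcal S\cap\{x:Z(x)>0\}=\{x>0:\Delta Z(x)>0\}.\tag{7}$$
If $r=\infty$, then $\mu$ is infinite, so almost surely $Z(x)>0$ for all $x>0$. This proves ii).

In case i), the constant function $1$ has rate $0$. By Lemma 2 c), every jump point of $Z$ is thus prolific. In view of (7), it remains to check that no $x>0$ with $Z(x)=0$ is prolific. There is no such $x$ when $\rho=\infty$, so let $\rho<\infty$.

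For each rational $q>0$, the event $\{X_t(q)\to0\}$ is contained in $\{Z(q)=0\}$. Both have probability $e^{-\rho q}$, the first by (2) and the second because $\mu$ has mass $\rho$. They therefore coincide almost surely. Since $\mu$ is finite, $Z(x)=0$ implies $Z(q)=0$ for some rational $q>x$. Then $\Delta X_t(x)\le X_t(q)\to0$, so $x\notin\mathcal P$. This proves i). ∎

**Remark.** On the event $\{Z(x)>0\}$, let $\mathsf e$ be the point of $[0,x]$ with the largest mark. Then $Z([0,x]\setminus\{\mathsf e\})<Z(\{\mathsf e\})$, so Theorem 2 and Lemma 2 c) give $\Delta X_t(\mathsf e)/X_t(x)\to1$. This recovers, on that event, the Eve property established by Duquesne and Labbé [3].
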